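\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\title[Random backscattering via Fourier decay]{Inverse scattering for a random potential via Fourier decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caro, Helin and Lassas proved that the backscattered far field of one realization of a Gaussian microlocally isotropic potential of order $-3$ in $\R^3$ determines the principal symbol of its covariance operator. We give a short, self-contained proof. Almost surely, the Fourier transform of such a potential is $O(|\xi|^{-3/2+\varepsilon})$. This property alone makes the Born series converge and bounds all its non-linear terms together, at each large frequency and uniformly in the direction. The same proof covers every order $-m$ with $2<m\le 4$.
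\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Inverse scattering asks what can be learned about a potential from the waves that it scatters. When the potential is a rough sample of a random field, the natural unknowns are the parameters of its law. This paper concerns one such parameter, the \emph{local strength}, and gives a simpler proof of the theorem of Caro, Helin and Lassas \cite{CHL} that it can be recovered from a single sample.

For a compactly supported potential $q$, a frequency $k>0$ and a direction $\theta\in\mathbb S^2$, the scattering problem is
\begin{equation}\label{eq:direct}
\left\{
\begin{aligned}
&(\Delta-q+k^2)u=0\quad\text{in }\R^3,\\
&u(x)=e^{ik\theta\cdot x}+u_{sc}(x),\\
&(\partial_{|x|}-ik)u_{sc}(x)=o(|x|^{-1})\quad\text{as }|x|\to\infty .
\end{aligned}
\right.
\end{equation}
Write $\widehat f(\xi)=\langle f,e^{-i\xi\cdot x}\rangle$ for the Fourier transform. For $\vartheta\in\mathbb S^2$ and $r\to\infty$ one has $u_{sc}(r\vartheta)=r^{-1}e^{ikr}u^\infty(k,\theta,\vartheta)+o(r^{-1})$, with the \emph{far-field pattern}\footnote{Up to a constant factor, \eqref{eq:farfield} is the integral formula for $u^\infty$ used in \cite[Sections 3 and 4]{CHL}. The Fourier transform used there also differs from ours by a constant factor.}
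\begin{equation}\label{eq:farfield}
u^\infty(k,\theta,\vartheta)=-\frac1{4\pi}\,\widehat{qu}(k\vartheta).
\end{equation}

Now let $q$ be a generalized Gaussian field, supported in a bounded domain $D$ and with smooth mean. Suppose that its covariance operator is pseudodifferential with principal symbol $\mu(x)|\xi|^{-m}$. Such a field is called \emph{microlocally isotropic of order $-m$}, and $\mu$ is its local strength (see Definition \ref{def:iso}). From the backscattering of one realization of $q$ one forms the data
\begin{equation}\label{eq:data}
M(\tau,\theta)=\lim_{K\to\infty}\frac1K\int_K^{2K}k^m\,u^\infty(k,\theta,-\theta)\,\overline{u^\infty(k+\tau,\theta,-\theta)}\,dk .
\end{equation}
The main theorem of \cite{CHL} is the case $m=3$ of the following statement.

\begin{theorem}\label{thm:main}
Suppose that $2<m\le4$ and that $q$ is a Gaussian microlocally isotropic field of order $-m$ in $D\subset\R^3$. Almost surely, \eqref{eq:direct} is uniquely solvable for all large $k$ and all $\theta$. For each $\tau\ge0$ and $\theta\in\mathbb S^2$, the limit \eqref{eq:data} exists almost surely and
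\begin{equation}\label{eq:main}
M(\tau,\theta)=\frac{2^{-m}}{16\pi^2}\,\widehat\mu(2\tau\theta).
\end{equation}
Consequently, for any dense sequence $(\tau_j,\theta_j)_{j\in\N}$ in $\R_+\times\mathbb S^2$, the numbers $M(\tau_j,\theta_j)$ determine $\mu$ with probability one.
\end{theorem}

Solutions are taken in a local Sobolev space specified in Section \ref{sec:direct}. They coincide with those of \cite{CHL}, as explained in Remark \ref{rem:same}.

The proof has three steps. First, for every $\alpha<m/2$ we have almost surely
\begin{equation}\label{eq:intro_decay}
\widehat q(\xi)=O(|\xi|^{-\alpha}).
\end{equation}
Second, \emph{every} compactly supported potential that obeys \eqref{eq:intro_decay} with $1<\alpha<2$ satisfies, uniformly in $\theta$,
\begin{equation}\label{eq:intro_born}
-4\pi u^\infty(k,\theta,-\theta)=\widehat q(-2k\theta)+O(k^{1-2\alpha}\log k).
\end{equation}
For $m=3$ the error is $O(k^{-2+\varepsilon})$, which is too small to affect \eqref{eq:data}. Third, a variance computation gives the contribution of the linear term.

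The reason for \eqref{eq:intro_born} is that backscattering turns the wave vector $k\theta$ into $-k\theta$. In each term of the Born series, some factor $\widehat q$ must therefore be evaluated at a frequency comparable to $k$ or larger. This gains $k^{-\alpha}$ on top of the decay supplied by the resolvents. We record the gain with a weighted supremum norm on the Fourier side.

The first and third steps work in $\R^n$, so they also reprove the second theorem of \cite{CHL}. Let $M_1$ be defined as in \eqref{eq:data}, with $u^\infty(k,\theta,-\theta)$ replaced by its Born approximation $c_n\widehat q(-2k\theta)$, where $c_n\neq0$ is a dimensional constant.

\begin{theorem}\label{thm:born}
Suppose that $n\ge2$, $m>0$ and that $q$ is a Gaussian microlocally isotropic field of order $-m$ in $D\subset\R^n$. For any dense sequence $(\tau_j,\theta_j)_{j\in\N}$ in $\R_+\times\mathbb S^{n-1}$, the numbers $M_1(\tau_j,\theta_j)$ determine $\mu$ with probability one.
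\end{theorem}

The recovery of $\mu$ by averaging one realization over frequencies is due to Lassas, P\"aiv\"arinta and Saksman \cite{LPS}, who treated point sources in the plane. The data \eqref{eq:data}, and the plan of reducing them to the first Born term, are taken from \cite{CHL}. The proof there establishes the $L^p$-Sobolev regularity of the samples. It then solves the direct problem by weighted resolvent estimates and the Kato--Ponce inequality. Those bounds dispose only of the Born terms of order three and higher. The second term needs a separate probabilistic estimate, integrated over $\theta$, which uses Fourier restriction, fourth moments of $q$ and an expansion of the covariance kernel. None of these ingredients is needed here, and a non-zero mean requires no separate treatment. Since \eqref{eq:intro_born} is uniform in $\theta$, there is also no need to pass from almost every direction to the prescribed ones.

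Later work includes that of Li, Liu and Ma \cite{LLM} on a random potential together with a random source, of Li, Li and Wang \cite{LLW} on elastic waves, and of Wang, Xu and Zhao \cite{WXZ} on stability; see also the survey \cite{Ma}. The closest to our setting is \cite{WXZ}, which has a short proof of the resolvent bound and quotes the multiplication estimate of \cite{CHL}. These three papers keep the Sobolev framework and treat the second Born term separately. Their results on the potential all require $m>11/4$.

The tools used below are classical. The Lippmann--Schwinger equation was studied in weighted H\"older spaces on the Fourier side by Faddeev \cite{Fa} and, for backscattering, by Eskin and Ralston \cite{ER}. High-energy contraction estimates with a weight centred at the incident wave vector are stated by Novikov \cite[Section 2]{No}. Our Theorem \ref{thm:direct} is an estimate of this known type. We prove it directly by truncating the Green function, which removes the singularity of its Fourier transform and with it the need for H\"older norms. This truncation is familiar in numerical analysis \cite{Va,VGF}, and it appears in \cite{WXZ} in the form of Huygens' principle. Bounds like \eqref{eq:intro_decay} are well known for Gaussian Fourier series; see for instance \cite{BO}. The averaging step follows the usual subsequence proof of the ergodic theorem in \cite{CL}, which \cite{CHL} invokes. What this paper adds is the observation that \eqref{eq:intro_decay} places the samples within this deterministic theory, so that no further probability is needed beyond the linear term.

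Section \ref{sec:random} describes the random model and proves \eqref{eq:intro_decay}. Section \ref{sec:direct} is deterministic and proves \eqref{eq:intro_born}. The two theorems are proved in Section \ref{sec:inverse}. Throughout, $\jb{\xi}=1+|\xi|$, and $a\lesssim b$ means $a\le Cb$ with a non-random constant $C$ that does not depend on the frequency variables.

\section{Random potential}\label{sec:random}

\subsection{Microlocally isotropic fields}

Let $(\Omega,\mathcal H,\mathbb P)$ be a complete probability space. A \emph{generalized Gaussian field} $q$ assigns to each $\omega\in\Omega$ a real distribution on $\R^n$, in such a way that $\langle q,\phi\rangle$ is a Gaussian random variable for every real test function $\phi$. Its mean and its covariance operator are given by $\langle\E q,\phi\rangle=\E\langle q,\phi\rangle$ and
\begin{equation}\label{eq:cov}
\langle C_q\phi,\psi\rangle=\E\big[\langle q-\E q,\phi\rangle\langle q-\E q,\psi\rangle\big].
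\end{equation}
All pairings are extended bilinearly to complex functions. The following is the model of \cite{CHL}, where the order is restricted to $n-1<m\le n+1$.

\begin{definition}\label{def:iso}
Let $m>0$ and let $D\subset\R^n$ be a bounded domain. The field $q$ is \emph{microlocally isotropic of order $-m$ in $D$} if $\E q$ is smooth, $\supp q\subset D$ almost surely, and $C_q$ is a classical pseudodifferential operator of order $-m$ with principal symbol $\mu(x)|\xi|^{-m}$, where $0\le\mu\in C_0^\infty(D)$.
\end{definition}

We discard the null set on which $\supp q\not\subset D$. The kernel of $C_q$ is supported in $\overline D\times\overline D$. Hence \eqref{eq:cov} holds for all smooth $\phi$ and $\psi$, and the full symbol of $C_q$ is $c_q(x,\xi)=e^{-i\xi\cdot x}C_q(e^{i\xi\cdot y})(x)$. It vanishes for $x\notin\overline D$ and satisfies, uniformly in $x$,
\begin{gather}
|c_q(x,\xi)|+|\nabla_xc_q(x,\xi)|\lesssim\jb{\xi}^{-m},\label{eq:symbol}\\
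c_q(x,\xi)=\mu(x)|\xi|^{-m}+O(|\xi|^{-m-1})\quad\text{for }|\xi|\ge1.\label{eq:principal}
\end{gather}

Put $X(\xi)=\langle q-\E q,e^{i\xi\cdot x}\rangle$, so that
\begin{equation}\label{eq:split}
\widehat q(-\xi)=X(\xi)+\widehat{\E q}(-\xi),\qquad \overline{X(\xi)}=X(-\xi).
\end{equation}
Here $\widehat{\E q}$ is a Schwartz function. The real and imaginary parts of the variables $X(\xi)$ are centred and jointly Gaussian. Since $X$ is continuous in $\xi$, it is jointly measurable in $(\xi,\omega)$. By \eqref{eq:cov},
\begin{equation}\label{eq:XX}
\E[X(\xi)X(\eta)]=\int_{\R^n}c_q(x,\xi)\,e^{i(\xi+\eta)\cdot x}\,dx .
\end{equation}
Using \eqref{eq:symbol}, after one integration by parts if $|\xi+\eta|\ge1$, we get
\begin{equation}\label{eq:XXbound}
\big|\E[X(\xi)X(\eta)]\big|\lesssim\jb{\xi}^{-m}\jb{\xi+\eta}^{-1}.
\end{equation}

\subsection{Fourier decay of the potential}

\begin{proposition}\label{prop:decay}
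Let $q$ be as in Definition \ref{def:iso} and let $0<\alpha<m/2$. Then $\sup_{\xi}\jb{\xi}^\alpha|\widehat q(\xi)|<\infty$ almost surely.
\end{proposition}

\begin{proof}
Choose $p\in(1,\infty)$ with $p(m/2-\alpha)>n$. By \eqref{eq:XXbound} we have $\E|X(\xi)|^2\lesssim\jb{\xi}^{-m}$. A centred real Gaussian variable $Y$ satisfies $\E|Y|^p=C_p(\E Y^2)^{p/2}$. Applying this to the real and imaginary parts of $X$ and using \eqref{eq:split}, we find $\E|\widehat q(\xi)|^p\lesssim\jb{\xi}^{-pm/2}$. Therefore
\[
\E\int_{\R^n}\jb{\xi}^{p\alpha}|\widehat q(\xi)|^p\,d\xi<\infty ,
\]
and $\jb{\cdot}^\alpha\widehat q\in L^p$ almost surely. Take $\chi\in C_0^\infty(\R^n)$ equal to $1$ near $\overline D$. Then $q=\chi q$, so $\widehat q=(2\pi)^{-n}\,\widehat\chi*\widehat q$. Since $\jb{\xi}\le\jb{\xi-\eta}\jb{\eta}$, H\"older's inequality with $1/p+1/p'=1$ gives
\[
\jb{\xi}^\alpha|\widehat q(\xi)|\le\big\|\jb{\cdot}^\alpha\widehat\chi\big\|_{L^{p'}}\big\|\jb{\cdot}^\alpha\widehat q\,\big\|_{L^p}\qquad\text{for all }\xi. \qedhere
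\]
\end{proof}

\section{Direct scattering for a potential with Fourier decay}\label{sec:direct}

In this section $V$ is a deterministic distribution supported in $D\subset\R^3$, and
\begin{equation}\label{eq:V}
|\widehat V(\xi)|\le A\jb{\xi}^{-\alpha}\qquad\text{for some }A>0\text{ and }1<\alpha<2 .
\end{equation}
We fix $s$ with $\max(0,3/2-\alpha)<s<1/2$. Implicit constants depend only on $\alpha$, $s$ and $D$.

Let $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$. We use one standard fact from scattering theory. If $f$ is a compactly supported distribution, then $v=-\Phi_k*f$ is the only solution of $(\Delta+k^2)v=f$ that satisfies the radiation condition in \eqref{eq:direct}. It is smooth off $\supp f$, and its far-field pattern is $-\widehat f(k\vartheta)/(4\pi)$. This follows from the asymptotics of $\Phi_k$ and the vanishing of entire radiating solutions of the Helmholtz equation \cite[Section 2.2]{CK}.

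Set $L=1+\diam D$ and $G_k=\Phi_k\mathbf 1_{\{|x|\le L\}}$. Then
\begin{equation}\label{eq:truncate}
\Phi_k*f=G_k*f\quad\text{near }\overline D,\qquad\text{whenever }\supp f\subset\overline D .
\end{equation}
We need one estimate for this truncated resolvent kernel and one for multiplication by $V$. They are proved in Sections \ref{sec:resolvent} and \ref{sec:mult}.

\begin{proposition}\label{prop:kernel}
For $k\ge2$ we have
\begin{gather}
|\widehat{G_k}(\eta)|\lesssim|\eta|^{-1}\jb{|\eta|-k}^{-1},\label{eq:Gpoint}\\
\sup_{\xi\in\R^3}\int_{\R^3}\jb{\xi-\eta}^{-\alpha}|\widehat{G_k}(\eta)|\,d\eta\lesssim k^{1-\alpha}\log k.\label{eq:Gint}
\end{gather}
\end{proposition}

\begin{proposition}\label{prop:mult}
Multiplication by $V$ extends uniquely from smooth functions to a continuous map $H^s_{loc}(\R^3)\to\mathcal D'(\R^3)$. The product $Vv$ is supported in $\overline D$, depends only on $v$ near $\overline D$, and has a bounded Fourier transform. If $v\in H^s(\R^3)$, then
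\begin{equation}\label{eq:product}
\widehat{Vv}(\xi)=(2\pi)^{-3}\int_{\R^3}\widehat V(\xi-\eta)\,\widehat v(\eta)\,d\eta .
\end{equation}
\end{proposition}

Thus \eqref{eq:direct} and \eqref{eq:farfield} make sense for $q=V$ and $u\in H^s_{loc}(\R^3)$. In Section \ref{sec:series} we deduce the following result.

\begin{theorem}\label{thm:direct}
There is $k_0\ge2$, depending only on $A$, $\alpha$ and $D$, such that \eqref{eq:direct} with $q=V$ has exactly one solution $u\in H^s_{loc}(\R^3)$ for every $k\ge k_0$ and $\theta\in\mathbb S^2$. The function $k\mapsto u^\infty(k,\theta,-\theta)$ is measurable, and
\begin{equation}\label{eq:born}
\big|4\pi u^\infty(k,\theta,-\theta)+\widehat V(-2k\theta)\big|\lesssim A^2k^{1-2\alpha}\log k .
\end{equation}
\end{theorem}

\subsection{Estimates for the truncated resolvent}\label{sec:resolvent}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
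With $\rho=|\eta|$, polar coordinates give
\[
\widehat{G_k}(\eta)=\frac1\rho\int_0^Le^{ikr}\sin(\rho r)\,dr
=\frac1{2i\rho}\int_0^L\big(e^{i(k+\rho)r}-e^{i(k-\rho)r}\big)\,dr .
\]
Since $|\int_0^Le^{itr}dr|\le\min(L,2/|t|)\lesssim\jb{t}^{-1}$ and $k+\rho\ge|k-\rho|$, this proves \eqref{eq:Gpoint}.

For \eqref{eq:Gint}, use spherical coordinates for $\eta$ whose axis contains $\xi$, and let $\varphi$ be the polar angle. The distance from $\eta$ to the axis is $\rho\sin\varphi$, so $\jb{\xi-\eta}\ge\rho\sin\varphi$. By \eqref{eq:Gpoint}, the integral in \eqref{eq:Gint} is at most a constant times
\[
\int_0^\pi(\sin\varphi)^{1-\alpha}\,d\varphi\ \int_0^\infty\frac{\rho^{1-\alpha}}{\jb{\rho-k}}\,d\rho .
\]
The first factor is finite because $\alpha<2$. As $1<\alpha<2$, the second is bounded by a constant times
\[
\frac1k\int_0^{k/2}\rho^{1-\alpha}\,d\rho+k^{1-\alpha}\int_{k/2}^{2k}\frac{d\rho}{\jb{\rho-k}}+\int_{2k}^\infty\rho^{-\alpha}\,d\rho\lesssim k^{1-\alpha}\log k. \qedhere
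\]
\end{proof}

\subsection{The multiplication operator}\label{sec:mult}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
Formula \eqref{eq:product} holds for Schwartz functions $v$. We have
\[
\jb{\xi-\eta}^{-\alpha}\jb{\eta}^{-s}\le\jb{\xi-\eta}^{-\alpha-s}+\jb{\eta}^{-\alpha-s},
\]
and the right-hand side is bounded in $L^2(d\eta)$ uniformly in $\xi$, because $\alpha+s>3/2$. By the Cauchy--Schwarz inequality, the integral in \eqref{eq:product} converges absolutely for every $v\in H^s$, and its modulus is $\lesssim A\|v\|_{H^s}$. So \eqref{eq:product} defines a continuous extension to $H^s$. By density, $\supp Vv\subset\overline D$, and $Vv=V(\chi v)$ for every $\chi\in C_0^\infty(\R^3)$ equal to $1$ near $\overline D$. This identity shows that $Vv$ depends only on $v$ near $\overline D$, and it defines $Vv$ for $v\in H^s_{loc}$. The extension is unique because smooth functions are dense.
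\end{proof}

\subsection{The Born series}\label{sec:series}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
Let $B$ be the space of distributions supported in $\overline D$ with bounded Fourier transform, normed by $\|f\|=\sup|\widehat f|$. It is complete, since uniform convergence of Fourier transforms implies convergence of distributions. For $f\in B$, the function $\widehat{G_k}\widehat f$ is bounded, and it is $O(|\eta|^{-2})$ at infinity by \eqref{eq:Gpoint}. Hence $G_k*f\in H^s$, as $s<1/2$. By Proposition \ref{prop:mult} we may define
\[
T_kf=V(G_k*f)\in B,\qquad f_0=Ve^{ik\theta\cdot x}\in B .
\]

If $u\in H^s_{loc}$ solves \eqref{eq:direct}, then $f=Vu$ belongs to $B$ and $u=e^{ik\theta\cdot x}-\Phi_k*f$. Multiplying by $V$ and using \eqref{eq:truncate}, we obtain
\begin{equation}\label{eq:LS}
f+T_kf=f_0 .
\end{equation}
Conversely, let $f\in B$ solve \eqref{eq:LS} and put $u=e^{ik\theta\cdot x}-\Phi_k*f$. Then $u$ is smooth off $\overline D$, and \eqref{eq:truncate} shows that $u\in H^s_{loc}$ and $Vu=f_0-T_kf=f$. Thus $u$ solves \eqref{eq:direct}. It therefore suffices to study \eqref{eq:LS} in $B$.

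By \eqref{eq:product} and \eqref{eq:V},
\begin{equation}\label{eq:T}
|\widehat{T_kf}(\xi)|\le A\int_{\R^3}\jb{\xi-\eta}^{-\alpha}\,|\widehat{G_k}(\eta)|\,|\widehat f(\eta)|\,d\eta .
\end{equation}
Besides $\|f\|$, consider the weighted norm
\[
\|f\|_*=\sup_{\xi}\,\jb{\xi-k\theta}^\alpha|\widehat f(\xi)| .
\]
Since $\jb{\xi-k\theta}\le2\max(\jb{\xi-\eta},\jb{\eta-k\theta})$ and $\alpha<2$, we have
\begin{equation}\label{eq:weights}
\frac{\jb{\xi-k\theta}^{\alpha}}{\jb{\xi-\eta}^{\alpha}\jb{\eta-k\theta}^{\alpha}}\le4\jb{\xi-\eta}^{-\alpha}+4\jb{k\theta-\eta}^{-\alpha}.
\end{equation}
It follows that, with $\delta_k=CAk^{1-\alpha}\log k$ and a suitable $C=C(\alpha,D)$,
\[
\|T_kf\|\le\delta_k\|f\|,\qquad\|T_kf\|_*\le\delta_k\|f\|_* .
\]
Indeed, the first bound comes from \eqref{eq:T} and \eqref{eq:Gint}. For the second, insert $|\widehat f(\eta)|\le\|f\|_*\jb{\eta-k\theta}^{-\alpha}$ in \eqref{eq:T}, use \eqref{eq:weights}, and apply \eqref{eq:Gint} at the two points $\xi$ and $k\theta$.

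Choose $k_0\ge2$ so that $\delta_k\le1/2$ for $k\ge k_0$. By the first bound, \eqref{eq:LS} has the unique solution $f=\sum_{j\ge0}(-T_k)^jf_0$ in $B$. Since $\widehat{f_0}(\xi)=\widehat V(\xi-k\theta)$, we have $\|f_0\|_*\le A$. The second bound then gives
\[
\jb{\xi-k\theta}^{\alpha}\,\big|\widehat f(\xi)-\widehat V(\xi-k\theta)\big|\le\sum_{j\ge1}\delta_k^jA\le2A\delta_k .
\]
Taking $\xi=-k\theta$ and using \eqref{eq:farfield} proves \eqref{eq:born}.

Finally, by \eqref{eq:product}, each term of the series for $\widehat f(-k\theta)$ is an iterated integral of a function that is continuous in $k$ and the integration variables. So the sum is measurable in $k$.
\end{proof}

\section{Reconstruction of the local strength}\label{sec:inverse}

We return to the random potential. We first compute the average for the linear term, and then use Theorem \ref{thm:direct} to pass to the full far field.

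\subsection{Single backscattering}

\begin{proposition}\label{prop:single}
Let $q$ be as in Definition \ref{def:iso}, and fix $\tau\ge0$ and $\theta\in\mathbb S^{n-1}$. Almost surely,
\begin{equation}\label{eq:single}
\lim_{K\to\infty}\frac1K\int_K^{2K}k^m\,\widehat q(-2k\theta)\,\overline{\widehat q(-2(k+\tau)\theta)}\,dk=2^{-m}\widehat\mu(2\tau\theta).
\end{equation}
\end{proposition}

\begin{proof}
Write $X_t=X(2t\theta)$ for $t\in\R$. For $k,K\ge1$ put
\[
Z_k=k^mX_kX_{-k-\tau},\qquad S_K=\frac1K\int_K^{2K}Z_k\,dk .
\]
Apply Proposition \ref{prop:decay} with $\alpha\ge m/2-1/8$. By \eqref{eq:split} and the rapid decay of $\widehat{\E q}$, almost surely $Z_k=O(k^{1/4})$ and the integrand in \eqref{eq:single} equals $Z_k+o(1)$. It is thus enough to find the limit of $S_K$.

By \eqref{eq:XX} and \eqref{eq:principal},
\[
\E Z_k=k^m\int_{\R^n}c_q(x,2k\theta)e^{-2i\tau\theta\cdot x}\,dx=2^{-m}\widehat\mu(2\tau\theta)+O(k^{-1}),
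\]
so $\E S_K\to2^{-m}\widehat\mu(2\tau\theta)$. For the variance we use Isserlis' formula \cite{Is}: centred jointly Gaussian variables satisfy
\[
\E[Y_1Y_2Y_3Y_4]=\E[Y_1Y_2]\E[Y_3Y_4]+\E[Y_1Y_3]\E[Y_2Y_4]+\E[Y_1Y_4]\E[Y_2Y_3].
\]
By multilinearity this also holds for complex linear combinations of such variables. Since $\overline{Z_l}=l^mX_{-l}X_{l+\tau}$, it gives
\begin{multline*}
\E[Z_k\overline{Z_l}]-\E Z_k\,\E\overline{Z_l}\\
=(kl)^m\big(\E[X_kX_{-l}]\,\E[X_{-k-\tau}X_{l+\tau}]+\E[X_kX_{l+\tau}]\,\E[X_{-k-\tau}X_{-l}]\big).
\end{multline*}
Let $k,l\in[K,2K]$. By \eqref{eq:XXbound} and the inequality $k+l+\tau\ge|k-l|$, each of the four expectations on the right has modulus $\lesssim K^{-m}\jb{k-l}^{-1}$. Hence
\[
\E|S_K-\E S_K|^2\lesssim\frac1{K^2}\int_K^{2K}\!\!\int_K^{2K}\jb{k-l}^{-2}\,dk\,dl\lesssim\frac1K .
\]
So $\sum_{j\ge1}|S_{j^2}-\E S_{j^2}|^2$ has finite expectation, and $S_{j^2}\to2^{-m}\widehat\mu(2\tau\theta)$ almost surely.

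If $j^2\le K<(j+1)^2$, the almost sure bound $Z_k=O(k^{1/4})$ gives
\[
|KS_K-j^2S_{j^2}|\le\int_{j^2}^{K}|Z_k|\,dk+\int_{2j^2}^{2K}|Z_k|\,dk=O(j^{3/2})=o(K).
\]
As $j^2/K\to1$, we conclude that $S_K$ has the same limit as $S_{j^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:born}]
A countable union of null sets is null. So by Proposition \ref{prop:single}, almost surely $M_1(\tau_j,\theta_j)=|c_n|^22^{-m}\widehat\mu(2\tau_j\theta_j)$ for all $j$. The points $2\tau_j\theta_j$ are dense in $\R^n$ and $\widehat\mu$ is continuous. These values therefore determine $\widehat\mu$, and hence $\mu$.
\end{proof}

\subsection{Multiple backscattering}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Because $m>2$, we can choose $\alpha$ with
\[
\frac{m+1}3<\alpha<\frac m2 ;
\]
for $m=3$ one may take $\alpha=7/5$. Since $2<m\le4$, we have $1<\alpha<2$. By Proposition \ref{prop:decay}, almost every realization $V=q(\omega)$ satisfies \eqref{eq:V} with some finite $A=A(\omega)$. Fix such a realization. By Theorem \ref{thm:direct}, the problem \eqref{eq:direct} is uniquely solvable for $k\ge k_0(\omega)$, and
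\[
-4\pi u^\infty(k,\theta,-\theta)=\widehat q(-2k\theta)+O(k^{1-2\alpha}\log k).
\]
Both terms on the right are $O(k^{-\alpha})$. Using this at $k$ and at $k+\tau$, we get
\begin{multline*}
16\pi^2k^m\,u^\infty(k,\theta,-\theta)\,\overline{u^\infty(k+\tau,\theta,-\theta)}\\
=k^m\,\widehat q(-2k\theta)\,\overline{\widehat q(-2(k+\tau)\theta)}+O(k^{m+1-3\alpha}\log k).
\end{multline*}
The error tends to zero because $3\alpha>m+1$. Averaging over $[K,2K]$ and applying Proposition \ref{prop:single} proves \eqref{eq:main}. Almost surely, \eqref{eq:main} holds at all the points $(\tau_j,\theta_j)$ at once, and these values determine $\mu$ as in the proof of Theorem \ref{thm:born}.
\end{proof}

\begin{remark}\label{rem:same}\rm
The scattered wave of \cite[Section 3]{CHL} is constructed in a weighted Sobolev space that embeds continuously in $H^{t}_{loc}(\R^3)$, with $t>\max(0,(3-m)/2)$. The product with $q$ is defined there, as here, by continuity from smooth functions. In the proof above we may take $\alpha$ so close to $m/2$ that some $s\le t$ is admissible in Section \ref{sec:direct}. The uniqueness statements in Proposition \ref{prop:mult} and Theorem \ref{thm:direct} then show that the two constructions give the same wave for all large $k$. Hence they give the same data \eqref{eq:data}, up to the constant in the normalization of $u^\infty$.
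\end{remark}

\end{document}
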